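\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\INC}{\operatorname{INC}}
\newcommand{\Inc}{\operatorname{Inc}}

\begin{document}

\title[Incompactness of chromatic number]
{Incompactness of chromatic number below the first fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be infinite and let $\mu$ be smaller than the least fixed point of
the aleph function above $\kappa$. We give a short, self-contained ZFC
construction of a graph which is not $\kappa$-colourable although all its
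subgraphs with fewer than $\mu$ nodes are. Shelah stated this with $\mu^\kappa$
nodes. That count consistently fails, relative to a supercompact cardinal. Ours
is larger in general; under GCH it is exactly $\mu$ for unboundedly many regular
$\mu$ below the fixed point.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a new proof of the incompactness theorem of \cite{Sh1018}, and
can be read without that paper. Throughout, $\kappa$ is an infinite cardinal and
\[
\kappa^*=\min\{\theta>\kappa:\theta=\aleph_\theta\},\qquad
\sigma=\beth_\omega(\kappa).
\]

In \cite{Sh1006} Shelah obtained incompact graphs from almost free families of
$\kappa$-sequences. In \cite{Sh1018} he states that for every $\mu<\kappa^*$
there is a graph of chromatic number $>\kappa$ whose subgraphs with $<\mu$ nodes
are $\kappa$-colourable. The argument goes through transversals and rests on the
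theory of almost free families in \cite{MS} and \cite{Sh161}. One step of it is
incomplete (Remark \ref{gap}), and we know of no other proof. For list
colourings much more is known; see Feller and Holy \cite{FH}.

We prove this statement in ZFC, for all infinite $\kappa$ and all $\mu<\kappa^*$
(Conclusion \ref{main}). The only result used without proof is Fodor's lemma. We
start from a trivial example for a weak notion of colouring, in which each node
may disregard its arcs of bounded level. One construction, applied finitely many
times, shrinks the set of levels and finally removes it.

Our statement differs from that of \cite{Sh1018} in the number of nodes, for
which that paper gives two bounds. Its abstract has $\mu^\kappa$ nodes for every
$\mu$. This cannot be proved, unless supercompact cardinals are inconsistent
(Remark \ref{size}). Its Conclusion 1.4 has $\lambda$ nodes for unboundedly many
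regular $\mu=\lambda<\kappa^*$. We get $\lambda^\sigma$ nodes, which is the same
under GCH. We do not obtain $\lambda$ or $\lambda^\kappa$ nodes in ZFC alone.

Several ingredients are borrowed. Definition \ref{dgraph}, and the device of
adding a node joined to a representative of each colour, are adapted from
\cite{Sh1006} and \cite{Sh1018}. Claim \ref{shift} uses the shift graphs of
Erd\H{o}s and Hajnal \cite{EH} and a familiar argument on products with a
complete graph. Claim \ref{sparse} is a form of Shelah's club guessing argument
from pcf theory; see \cite{Shg} and \cite[\S2]{AM}. Pairing such functions with
ladders, as in Claim \ref{free}, goes back to \cite{MS} and \cite{Sh1008}. What
appears to be new is the reduction in Claims \ref{fans}, \ref{step} and
\ref{last}.

\begin{definition}
1) $\ch(G)$ is the chromatic number of $G$.

\noindent
2) $\INC(\chi,\lambda,\kappa)$ says that there is a graph $G$ with at most $\chi$
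nodes and $\ch(G)>\kappa$, whose nodes have \emph{heights} $<\lambda$ such that
for each $\alpha<\lambda$ the nodes of height $<\alpha$ induce a
$\kappa$-colourable graph.

\noindent
3) \emph{Few} means fewer than $\sigma$. A set with few members has few subsets.
\end{definition}

If $\lambda$ is regular, then in (2) every subgraph with $<\lambda$ nodes is
$\kappa$-colourable. Also, (2) implies the property $\INC^+$ of \cite{Sh1018},
since the colour classes provide the partitions required there.

\section{A criterion and a reduction}

An \emph{index set} is a product of finitely many infinite regular cardinals,
ordered coordinatewise. In this section $\lambda>\sigma$ is regular, and $D,D^*$
are index sets of cardinality at most $\lambda$.

\begin{definition}\label{dgraph}
1) A \emph{$D$-graph} is a pair $(V,E)$ with $E\subseteq V\times D\times V$, such
that $(v,d,w)\in E$ and $d'\le d$ imply $(v,d',w)\in E$. We call $e=(v,d,w)\in E$
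an \emph{arc} from $v$ to $w$ of \emph{level} $\lev(e)=d$.

\noindent
2) A function $c$ on $V'\subseteq V$ is \emph{good} if every $v\in V'$ has a
\emph{bound}, that is, some $r\in D$ such that no arc of level $\ge r$ goes from
$v$ to a node $w\in V'$ with $c(w)=c(v)$.

\noindent
3) $\Inc(D)$ says that there is a $D$-graph $(V,E)$ with
$|V|\le\lambda^\sigma$, whose nodes have heights $<\lambda$, such that:
\begin{enumerate}
\item[(a)] for each $\alpha<\lambda$, the set $V_\alpha$ of nodes of height
$<\alpha$ carries a good function with countably many values;
\item[(b)] no good function on $V$ has few values.
\end{enumerate}
\end{definition}

\begin{definition}\label{bundle}
We write $D^*\rhd D$ if for each $d\in D$ one can choose a family of subsets of
$D^*$, each of cardinality $\sigma$ and called a \emph{$d$-bundle}, so that:
\begin{enumerate}
\item[(a)] for every $p\in D^*$ there is $\beta_p:D^*\to D$ such that, for all
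$d$, each $d$-bundle has only finitely many members $q$ with $q\not\ge p$ and
$\beta_p(q)\le d$;
\item[(b)] $D^*$ is not a union of $\sigma$ thin sets. Here $A\subseteq D^*$ is
\emph{thin} if there is $b:A\to D$ such that for no $d$ does $b^{-1}\{d\}$
include a $d$-bundle.
\end{enumerate}
A subset of $D^*$ is \emph{positive} if it is not a union of $\sigma$ thin sets.
So if a positive set is covered by $\sigma$ subsets of $D^*$, one of them is
positive.
\end{definition}

Both of our reductions use the following set of nodes.

\begin{definition}\label{X}
Let $(V,E)$ witness $\Inc(D^*)$ and let $D^*\rhd D$.

\noindent
1) A \emph{$d$-fan} at $v$ is a set of arcs leaving $v$ which is empty, or whose
levels are distinct and lie in a single $d$-bundle.

\noindent
2) $P_m$ is the set of \emph{paths} of length $m$, that is, sequences of $m$
consecutive arcs, and $P_0=V$. If $\pi\in P_m$ and the arc $e$ leaves the last
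node of $\pi$, then $\pi e\in P_{m+1}$ is the extended path, and $\pi*e\in P_m$
is $\pi e$ without its first arc. For $m=0$, $\pi*e$ is the node where $e$ ends.

\noindent
3) Let $m\ge1$, $|U|\le\lambda$ and $h:U\to D$. Let $X=X(m,U,h)$ be the least set
closed under the following rule:
\begin{enumerate}
\item[$\boxplus$] if $\pi\in P_m$, $u\in U$, $B$ is an $h(u)$-fan at the last
node of $\pi$, and $x_e\in X$ has first coordinate $\pi*e$ for each $e\in B$,
then $(\pi,u,\{x_e:e\in B\})\in X$.
\end{enumerate}
Write $x=(\pi_x,u_x,F_x)$ and let $e_x$ be the last arc of $\pi_x$. The height of
$x$ is the largest height of a node on $\pi_x$, and $X_\alpha$ is the set of $x$
of height $<\alpha$.
\end{definition}

Every $(\pi,u,\emptyset)$ belongs to $X$. Fans have at most $\sigma$ members, so
$X$ is generated in $\sigma^+$ stages and $|X|\le\lambda^\sigma$. The relation
$x'\in F_x$ is well founded.

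\begin{claim}\label{fans}
In the situation of Definition \ref{X}:

\noindent
1) For each $\alpha<\lambda$ there are a function $k$ on $X_\alpha$ with
countably many values, and a function $\beta$ from the arcs inside $V_\alpha$ to
$D$, such that for $x,x'\in X_\alpha$,
\[
x'\in F_x\ \text{ and }\ \beta(e_{x'})\le h(u_x)
\quad\Longrightarrow\quad k(x)\ne k(x').
\]

\noindent
2) If $S$ is a function on $P_m$ with few values and $b:P_m\to D$, then there are
$\pi\in P_m$, $d\in D$ and distinct arcs $e^\xi$ $(\xi<\sigma)$ forming a $d$-fan
at the last node of $\pi$, with $S(\pi*e^\xi)=S(\pi)$ and $b(\pi*e^\xi)=d$ for
all $\xi$.
\end{claim}

\begin{proof}
1) Let $c$ be good on $V_\alpha$, with countably many values and with bounds
$p(v)$. For an arc $e=(v,q,w)$ inside $V_\alpha$ put $c(e)=c(w)$ and
$\beta(e)=\beta_{p(v)}(q)$. For $x\in X_\alpha$ let
\[
F'_x=\{x'\in F_x\cap X_\alpha:\ c(e_{x'})=c(e_x),\ \beta(e_{x'})\le h(u_x)\}.
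\]
Let $w$ be the last node of $\pi_x$. If $x'\in F'_x$ and $e_{x'}=(w,q,w')$, then
$c(w')=c(w)$, so $q\not\ge p(w)$; also $\beta_{p(w)}(q)\le h(u_x)$. Hence $F'_x$
is finite by \ref{bundle}(a). By well founded recursion choose $n(x)<\omega$
outside $\{n(x'):x'\in F'_x\}$, and put $k(x)=(c(e_x),n(x))$.

2) We first prove, by induction on $m\ge0$:
\begin{enumerate}
\item[$(*)_m$] if $S$ is a function on $P_m$ with few values, then for some
$\pi\in P_m$ the set $\{\lev(e):S(\pi*e)=S(\pi)\}$ is positive.
\end{enumerate}
For $m=0$ the function $S$ is not good, so for some node this set is all of
$D^*$.

Now let $S$ be defined on $P_{m+1}$. For $\pi\in P_m$ put
\[
T(\pi)=\bigl\{s:\{\lev(e):S(\pi e)=s\}\text{ is positive}\bigr\}.
\]
Then $T$ has few values; let $\pi$ be given by $(*)_m$ for $T$. As $S$ has few
values, for some $s$ the arcs $e$ with $T(\pi*e)=T(\pi)$ and $S(\pi e)=s$ have a
positive set of levels. For any such $e$ we have
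$S(\pi e)=s\in T(\pi)=T(\pi*e)$. Since $(\pi*e)e'=(\pi e)*e'$, the path $\pi e$
witnesses $(*)_{m+1}$.

Finally, take $\pi$ and its positive set $A$ from $(*)_m$. For $q\in A$ choose an
arc $e_q$ of level $q$ with $S(\pi*e_q)=S(\pi)$. Since $A$ is not thin, for some
$d$ it includes a $d$-bundle on which $b(\pi*e_q)=d$. The corresponding arcs form
the fan.
\end{proof}

\begin{claim}\label{step}
$\Inc(D)$ holds when:
\begin{enumerate}
\item[(a)] $\Inc(D^*)$ and $D^*\rhd D$;
\item[(b)] every factor of $D$ is greater than $\sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $X=X(1,D,\mathrm{id})$, with an arc $(x',d,x)$ whenever $x'\in F_x$ and
$d\le u_x$. The function $k$ of \ref{fans}(1) is good on $X_\alpha$, a bound for
$x'$ being $\beta(e_{x'})$.

Suppose that $c:X\to\chi$ is good, where $\chi<\sigma$. For $e\in E$ let
$S(e)=\{c(x):e_x=e\}$. For each $\xi\in S(e)$ choose $x(e,\xi)\in X$ with first
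coordinate $e$ and colour $\xi$. By (b), a single $b(e)\in D$ is a bound for all
the nodes $x(e,\xi)$, $\xi\in S(e)$. Let $e,d$ and $e^\xi$ $(\xi<\sigma)$ be
given by \ref{fans}(2), so $S(e^\xi)=S(e)$ and $b(e^\xi)=d$. Then
\[
x=\bigl(e,\ d,\ \{x(e^\xi,\xi):\xi\in S(e)\}\bigr)
\]
belongs to $X$, and so $\xi=c(x)$ belongs to $S(e)$. An arc of level $d$ goes
from $x(e^\xi,\xi)$ to $x$, and both ends have colour $\xi$. But $d$ is a bound
for $x(e^\xi,\xi)$, a contradiction.
\end{proof}

Once the index set has few members, shift graphs let us dispense with it.

\begin{claim}\label{shift}
1) If $m\ge1$ and $|L|\le\beth_{m-1}(\kappa)$, there is $\psi:L^m\to\kappa$ such
that $\psi(l_1,\dots,l_m)=\psi(l_2,\dots,l_{m+1})$ implies $l_1=\dots=l_{m+1}$.

\noindent
2) Let $D=\prod_{j\in J}\beth_j(\kappa)^+$, where $J\subseteq\omega$ is finite
and nonempty. There are a graph $H$ with few nodes and $\ch(H)>\kappa$, and a map
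$h:H\to D$, such that $\{u:h(u)\not\ge d\}$ is $\kappa$-colourable for every
$d\in D$.
\end{claim}

\begin{proof}
For distinct $a,a'\in{}^\kappa2$ let $\Delta(a,a')=(\xi,a(\xi))$, where $\xi$ is
the first place at which they differ. Let $\Delta(a,a)$ be one further fixed
value. Then $\Delta$ has $\kappa$ values, and $\Delta(a,a')=\Delta(a',a'')$
implies $a=a'=a''$. We prove both parts by induction on $m$, for all $\kappa$ at
once.

1) For $m=1$ take an injection. If $\psi':L^m\to{}^\kappa2$ works for $m$ and
$2^\kappa$, then $\Delta(\psi'(l_1,\dots,l_m),\psi'(l_2,\dots,l_{m+1}))$ works
for $m+1$ and $\kappa$.

2) Coordinates of $h$ can be dropped, so assume $J=\{0,\dots,m\}$. For $m=0$ take
the complete graph on $\kappa^+$ and the identity. Let $H',h'$ work for $m$ and
$2^\kappa$. The nodes of $H$ are the triples $(\alpha,u,u')$ with
$\alpha<\kappa^+$ and $u,u'$ adjacent in $H'$. Join $(\alpha,u,u')$ to
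$(\alpha',u',u'')$ when $\alpha\ne\alpha'$, and put
$h(\alpha,u,u')=(\alpha,h'(u))$.

Let $d=(\gamma,d')$. Colour the nodes with $\alpha<\gamma$ by $\alpha$. Colour
the other nodes with $h'(u)\not\ge d'$ by $\Delta(c(u),c(u'))$, using a separate
set of colours, where $c:H'\to{}^\kappa2$ is proper on
$\{u:h'(u)\not\ge d'\}$. This properly colours all nodes at which $h\not\ge d$.

Suppose $H$ has a proper $\kappa$-colouring. For adjacent $u,u'$ let $c'(u,u')$
be a colour taken by $(\alpha,u,u')$ for two values of $\alpha$. Then always
$c'(u,u')\ne c'(u',u'')$. So $u\mapsto\{c'(u,u'):u'\text{ adjacent to }u\}$
properly colours $H'$ with $2^\kappa$ colours, a contradiction.
\end{proof}

\begin{claim}\label{last}
$\INC(\lambda^\sigma,\lambda,\kappa)$ holds when:
\begin{enumerate}
\item[(a)] $\Inc(D^*)$ and $D^*\rhd D$;
\item[(b)] $D$ is as in \ref{shift}(2).
\end{enumerate}
\end{claim}

\begin{proof}
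Take $H,h$ from \ref{shift}(2), and $m$ and $\psi:D^m\to\kappa$ from
\ref{shift}(1). Let $G$ be the graph on $X=X(m,H,h)$ in which $x$ is joined to
those $x'\in F_x$ for which $u_{x'}$ is adjacent to $u_x$ in $H$.
\begin{enumerate}
\item[$\boxplus_1$] Each $X_\alpha$ is $\kappa$-colourable.
\end{enumerate}
For $d\in D$ let $\varphi_d$ colour $\{u\in H:h(u)\not\ge d\}$ properly with
$\kappa$ colours, and give one additional colour to the rest of $H$. Take
$k,\beta$ from \ref{fans}(1). Colour $x\in X_\alpha$, where
$\pi_x=(e_1,\dots,e_m)$, by
\[
\bigl(\psi(\beta(e_1),\dots,\beta(e_m)),\ \ \varphi_{\beta(e_x)}(u_x),\ \
k(x)\bigr).
\]
Suppose $x'\in F_x\cap X_\alpha$ is joined to $x$. If the first entries of their
colours agree, then $\beta(e_x)=\beta(e_{x'})$; call this value $d$. If the
second entries agree too, then $h(u_x)\ge d$, because $u_x$ and $u_{x'}$ are
adjacent. But then the third entries differ.
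\begin{enumerate}
\item[$\boxplus_2$] $\ch(G)>\kappa$.
\end{enumerate}
Let $c:X\to\kappa$. For $\pi\in P_m$ let $S(\pi)$ be the function sending
$u\in H$ to the nonempty set $\{c(x):\pi_x=\pi,\ u_x=u\}$. Then $S$ has few
values. For each value $s$ fix $u^s\in H$ with
\[
s(u^s)\subseteq\bigcup\{s(u'):u'\text{ is adjacent to }u^s\}.
\]
Such a node exists: otherwise, choosing from each $s(u)$ a colour outside the
corresponding union would properly colour $H$ with $\kappa$ colours.

Apply \ref{fans}(2) with $b(\pi)=h(u^{S(\pi)})$, obtaining $\pi,d$ and the arcs
$e^\xi$. Put $s=S(\pi)$, so that $d=h(u^s)$. For each $\xi\in s(u^s)$, since
$S(\pi*e^\xi)=s$, there is $x_\xi\in X$ of colour $\xi$ whose first coordinate is
$\pi*e^\xi$ and whose second is adjacent to $u^s$. The node
$(\pi,u^s,\{x_\xi:\xi\in s(u^s)\})$ is joined to every $x_\xi$, and its colour
belongs to $s(u^s)$. So $c$ is not proper.
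\end{proof}

\section{Free families and the conclusion}

It remains to find instances of $D^*\rhd D$. Given a family of functions
$f_\delta$, all defined on a regular cardinal $\theta$, and a set $Z$ of indices,
put
\[
Z^f=\bigl\{\delta:\ f_\delta(i)\in\{f_\gamma(i):\gamma\in Z\}
\text{ for unboundedly many }i<\theta\bigr\}.
\]
Then $Z\subseteq Z^f$, and
\begin{enumerate}
\item[$\circledast$] if $\langle Z_\xi:\xi<\zeta\rangle$ is increasing and
$\zeta$ is a limit ordinal with $\cf(\zeta)\ne\theta$, then
$(\bigcup_\xi Z_\xi)^f=\bigcup_\xi Z_\xi^f$,
\end{enumerate}
because every map from $\theta$ to $\zeta$ is bounded on a set of size $\theta$.

\begin{claim}\label{sparse}
Let $\theta$ be regular and $\theta<\nu=\aleph_\theta$. There are
$f_\delta:\theta\to\nu$ $(\delta<\nu^+)$ such that $|Z^f|\le|Z|+\theta^{+3}$
whenever $Z\subseteq\nu^+$ and $|Z|<\nu$.
\end{claim}

\begin{proof}
We need Shelah's club guessing, and recall its proof.
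\begin{enumerate}
\item[$(*)_1$] There is a family $\mathcal C$ of at most $\theta^{+3}$ sets of
order type $\theta^+$ such that every club of $\theta^{+3}$ includes one of them.
\end{enumerate}
[For $\delta<\theta^{+3}$ of cofinality $\theta^+$ fix a club $C_\delta$ of
$\delta$ of type $\theta^+$. For some club $K$ of $\theta^{+3}$, the sets
$C_\delta\cap K$ with $\delta$ a limit point of $K$ will do. Otherwise there are
decreasing clubs $K_\xi$ $(\xi<\theta^{+2})$ such that $K_{\xi+1}$ witnesses the
failure of $K_\xi$. For a limit point $\delta$ of their intersection of
cofinality $\theta^+$, the sets $C_\delta\cap K_\xi$ then decrease strictly
$\theta^{+2}$ times, which is impossible.]

Fix regular cardinals $\nu_i>\theta^{+3}$ $(i<\theta)$ increasing to $\nu$. Write
each $\delta<\nu^+$ as an increasing union $\bigcup_{i<\theta}A^\delta_i$ with
$|A^\delta_i|<\nu_i$, where $A^\delta_0$ includes a club of $\delta$ if
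$\cf(\delta)=\theta^{+3}$. Define recursively
\[
f_\delta(i)=\sup\{f_\gamma(i)+1:\gamma\in A^\delta_i\}<\nu_i .
\]
No cardinal strictly between $\theta$ and $\nu$ has cofinality $\theta$. So by
$\circledast$ and induction on $|Z|$, it suffices to treat $|Z|\le\theta$.

Let $M=\{(i,f_\gamma(i)):\gamma\in Z,\ i<\theta\}$, and for $\delta<\nu^+$ let
$a_\delta=\{(i,\varepsilon)\in M:\varepsilon\le f_\delta(i)\}$. Write
$a\subseteq^*a'$ if the first coordinates of the members of $a\setminus a'$ are
bounded in $\theta$. For $\gamma<\delta$ we have $f_\gamma(i)<f_\delta(i)$ for
all large $i$, hence:
\begin{enumerate}
\item[$(*)_2$] if $\gamma<\delta$ then $a_\gamma\subseteq^*a_\delta$, and if
moreover $\delta\in Z^f$ then $a_\delta\not\subseteq^*a_\gamma$.
\end{enumerate}
Suppose $Z^f$ has a subset of order type $\theta^{+4}$, with supremum $\tau$.
Choose an increasing continuous sequence
$\langle\gamma_\xi:\xi\le\theta^{+3}\rangle$ below $\tau$, taking
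$\gamma_{\xi+1}\in Z^f$ so large that for every $C\in\mathcal C$:
\begin{enumerate}
\item[$(*)_3$] if $a_{C,\xi}:=\bigcup\{a_{\gamma_\zeta}:\zeta\in C\cap\xi\}$ is
$\subseteq^*a_\gamma$ for some $\gamma<\tau$, then
$a_{C,\xi}\subseteq^*a_{\gamma_{\xi+1}}$.
\end{enumerate}
This is possible as $|\mathcal C|<\cf(\tau)$. Let
$\delta=\gamma_{\theta^{+3}}$. By $(*)_1$ there is $C\in\mathcal C$ such that
$\gamma_\zeta\in A^\delta_0$, and so $a_{\gamma_\zeta}\subseteq a_\delta$, for
all $\zeta\in C$. Since $|M|\le\theta$, for some $\xi\in C$ the set $a_{C,\xi}$
includes $a_{\gamma_\zeta}$ for all $\zeta\in C$. Now $(*)_3$ applies, and for
$\zeta\in C$ above $\xi+2$ we get
\[
a_{\gamma_{\xi+2}}\subseteq^*a_{\gamma_\zeta}\subseteq a_{C,\xi}
\subseteq^*a_{\gamma_{\xi+1}},
\]
contrary to $(*)_2$.
\end{proof}

\begin{claim}\label{free}
Let $\theta,\rho$ be regular with $\theta^{+3}\le\rho<\nu=\aleph_\theta$, and let
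$W=\{\delta:\nu<\delta<\nu^+,\ \cf(\delta)=\rho\}$. There are maps
$t_\delta:\theta\times\rho\to\delta\times\delta$ $(\delta\in W)$ such that every
$Y\subseteq W$ with $|Y|\le\nu$ is \emph{free}: for some
$b:Y\to\theta\times\rho$ we have $t_\gamma(d)\ne t_\delta(d)$ whenever
$\gamma\ne\delta$ are in $Y$ and $d\ge b(\gamma),b(\delta)$.
\end{claim}

\begin{proof}
Take $f_\delta$ from \ref{sparse}. For $\delta\in W$ let
$g_\delta:\rho\to\delta$ be increasing and cofinal, and put
$t_\delta(i,j)=(f_\delta(i),g_\delta(j))$. For $Z\subseteq W$, each member of
$Z^g$ is a limit point of $\{g_\gamma(j):\gamma\in Z,\ j<\rho\}$, so
$|Z^g|\le|Z|+\rho$.

We use induction on $\chi=|Y|$. If $\chi\le\rho$, list $Y$ in type $\chi$. Any
two of the $g_\delta$ agree only on a bounded set, so from some point on each
differs from all those listed before it. Thus $Y$ is free.

If $\chi>\rho$, let $Y=\{\delta_\xi:\xi<\chi\}$. Put $Z_0=\emptyset$ and
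\[
Z_{\xi+1}=\bigl(Y\cap(Z_\xi^f\cup Z_\xi^g)\bigr)\cup\{\delta_\xi\},
\]
taking unions at limits. Then $|Z_\xi|\le|\xi|+\rho<\chi$. The sets
$Z_{\xi+\omega}\setminus Z_\xi$, for $\xi<\chi$ zero or limit, partition $Y$, and
each is free by the induction hypothesis. Let $\delta$ belong to the one indexed
by $\xi$. As $\cf(\xi)$ cannot equal both $\theta$ and $\rho$, $\circledast$
gives $\delta\notin Z_\xi^f$ or $\delta\notin Z_\xi^g$. In either case, for all
large enough $d$ we have $t_\delta(d)\ne t_\gamma(d)$ for every
$\gamma\in Z_\xi$. Increasing each $b(\delta)$ accordingly, the witnesses for the
pieces combine to a witness for $Y$.
\end{proof}

\begin{claim}\label{rhd}
$D^*=\prod_{i<n}\aleph_{\theta_i+1}$ and $D=\prod_{i\le n}\theta_i$ satisfy
$D^*\rhd D$ when:
\begin{enumerate}
\item[(a)] $n\ge1$ and $\theta_0<\dots<\theta_n$ are regular;
\item[(b)] $\theta_{n-1}^{+3}\le\theta_n<\aleph_{\theta_0}$ and
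$\sigma<\aleph_{\theta_0}$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i<n$ apply \ref{free} to $\theta_i,\theta_n$, obtaining a stationary
$W_i\subseteq\aleph_{\theta_i+1}$ and maps $t^i_\delta$. For $d\in D$ write
$t^i_\delta(d)$ for $t^i_\delta(d_i,d_n)$. A $d$-bundle is a subset of
$\prod_{i<n}W_i$ of size $\sigma$ on which, for every $i<n$, the map
$q\mapsto q_i$ is one-to-one and the map $q\mapsto t^i_{q_i}(d)$ is constant.

For \ref{bundle}(a), let $b_i$ witness that $W_i\cap p_i$ is free. Choose
$\beta_p(q)\in D$ so that its coordinates $i,n$ dominate $b_i(q_i)$ whenever
$q_i\in W_i\cap p_i$. For each $i$, a $d$-bundle has at most one member $q$ with
$q_i<p_i$ and $\beta_p(q)\le d$. So it has at most $n$ members with $q\not\ge p$
and $\beta_p(q)\le d$.

For \ref{bundle}(b) we prove, by induction on $l=1,\dots,n$:
\begin{enumerate}
\item[$(*)_l$] for any $(c,b):\prod_{i<l}W_i\to\sigma\times D$ there is a set of
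size $\sigma$ on which every coordinate is one-to-one, while $c(q)$, $b(q)$ and
$t^i_{q_i}(b(q))$ $(i<l)$ are constant.
\end{enumerate}
This suffices: given a partition of $D^*$ into $\sigma$ thin sets, let $c$ name
the piece and let $b$ be the union of the witnesses; then $(*)_n$ fails.

For $l=1$ use Fodor's lemma, as $|\sigma\times D|<\aleph_{\theta_0}$. To pass
from $l$ to $l+1$, fix the last coordinate $\delta\in W_l$ and let $B_\delta$ be
given by $(*)_l$. There are fewer than $\aleph_{\theta_l+1}$ possibilities for
the constant values on $B_\delta$, so these are the same for stationarily many
$\delta$. Let $d$ be the common value of $b$. By Fodor's lemma we find among
these $\delta$ distinct $\delta_\xi$ $(\xi<\sigma)$ with the same
$t^l_{\delta_\xi}(d)$. Choose recursively $q^\xi\in B_{\delta_\xi}$ differing in
every coordinate from all earlier choices; fewer than $\sigma$ members of
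$B_{\delta_\xi}$ are excluded. The set $\{(q^\xi,\delta_\xi):\xi<\sigma\}$ is as
required.
\end{proof}

\begin{conclusion}\label{main}
1) For every infinite $\kappa$ and every $\mu<\kappa^*$ there is a regular
$\lambda$ with $\mu\le\lambda<\max\{\sigma,\kappa^*\}$ and
$\INC(\lambda^\sigma,\lambda,\kappa)$. In particular, some graph of chromatic
number $>\kappa$ has all its subgraphs with $<\mu$ nodes $\kappa$-colourable.

\noindent
2) Under GCH, $\INC(\lambda,\lambda,\kappa)$ holds for unboundedly many regular
$\lambda<\kappa^*$.
\end{conclusion}

\begin{proof}
1) \underline{Case 1}: $\mu<\sigma$. Take $\lambda=\beth_j(\kappa)^+\ge\mu$ and
apply \ref{shift}(2) with $J=\{j\}$, using $h$ as the height.

\smallskip\noindent
\underline{Case 2}: $\sigma\le\mu$. Then $\sigma<\kappa^*$, so
$\sigma<\aleph_\sigma$, and $\sigma<\aleph_{\beth_j(\kappa)}$ for some
$j<\omega$. For $i,n<\omega$ put
\[
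\theta^0_i=\beth_{j+3i}(\kappa)^+,\qquad
\theta^{n+1}_i=\aleph_{\theta^n_i+1}.
\]
By induction on $n$, these are regular cardinals below $\kappa^*$ with
\[
(\theta^n_i)^{+3}\le\theta^n_{i+1}<\aleph_{\theta^n_0}
\qquad\text{and}\qquad\sigma<\aleph_{\theta^n_0}.
\]
The sequence $\langle\theta^n_0:n<\omega\rangle$ increases to a fixed point of
the aleph function, hence to $\kappa^*$. Choose $N\ge1$ with
$\lambda:=\theta^N_0\ge\mu$, and let $D_n=\prod_{i\le N-n}\theta^n_i$ for
$n\le N$. These index sets have size at most $\lambda$, and by \ref{rhd}
\[
\lambda=D_N\rhd D_{N-1}\rhd\dots\rhd D_0 .
\]

To witness $\Inc(D_N)$, take $V=\lambda$, give $v$ height $v$, and take all arcs
$(v,q,w)$ with $q\le w$. A constant function on $V_\alpha$ is good, with bound
$\alpha$. A function on $V$ with few values is constant on an unbounded set, and
so is not good.

For $n\ge1$ all factors of $D_n$ exceed $\sigma$, so $N-1$ applications of
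\ref{step} give $\Inc(D_1)$. Now apply \ref{last} to $D_1\rhd D_0$.

2) Under GCH, $\sigma=\kappa^{+\omega}<\kappa^*$, and $\lambda^\sigma=\lambda$
for every regular $\lambda>\sigma$.
\end{proof}

\begin{remark}\label{size}
One cannot require $\mu^\kappa$ nodes for every $\mu$. Shelah
\cite[Theorem 5.2]{Sh347} (see also \cite[\S2.1]{LR}) showed that the following
is consistent with GCH, relative to a supercompact cardinal: for
$1\le n<\omega$, a graph with $\aleph_{\omega+1}$ nodes is $\aleph_n$-colourable
provided its subgraphs with $<\aleph_\omega$ nodes are. In that model take
$\kappa=\aleph_1$ and $\mu=\aleph_{\omega+1}$. Both are regular, $\mu<\kappa^*$
and $\mu^\kappa=\mu$, yet there is no example with $\mu^\kappa$ nodes.
\end{remark}

\begin{remark}\label{gap}
The proof of \cite[Claim 1.3]{Sh1018} infers freeness, in the sense of
Definition 1.1 there, from the existence of transversals. A transversal makes one
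coordinate of each function non-exceptional, whereas that definition needs all
but $<\kappa$ coordinates to be so. For example, for $\alpha<\kappa^+$ let
$f_\alpha(0)=\alpha$ and $f_\alpha(\varepsilon)=0$ for $0<\varepsilon<\kappa$.
This family has a transversal. But any map from it to $\kappa$ identifies two
members, and for the later one every $\varepsilon>0$ is exceptional.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of
Set Theory, Springer, 2010, 1149--1227.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite
graphs}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{FH} R. Feller and P. Holy, \emph{Large cardinal characterizations via
compactness for list colourings}, arXiv:2608.20883.

\bibitem{LR} C. Lambie-Hanson and A. Rinot, \emph{Reflection on the coloring and
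chromatic numbers}, Combinatorica \textbf{39} (2019), 165--214.

\bibitem{MS} M. Magidor and S. Shelah, \emph{When does almost free imply free?
(For groups, transversals, etc.)}, J. Amer. Math. Soc. \textbf{7} (1994),
769--830.

\bibitem{Sh161} S. Shelah, \emph{Incompactness in regular cardinals}, Notre Dame
J. Formal Logic \textbf{26} (1985), 195--228.

\bibitem{Sh347} S. Shelah, \emph{Incompactness for chromatic numbers of graphs},
A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 361--371.

\bibitem{Shg} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Univ. Press, 1994.

\bibitem{Sh1006} S. Shelah, \emph{On incompactness for chromatic number of
graphs}, Acta Math. Hungar. \textbf{139} (2013), 363--371.

\bibitem{Sh1008} S. Shelah, \emph{Non-reflection of the bad set for
$\check I_\theta[\lambda]$ and pcf}, arXiv:1206.2048.

\bibitem{Sh1018} S. Shelah, \emph{More on compactness of chromatic number},
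arXiv:1302.3431.

\end{thebibliography}

\end{document}
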